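\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RE{\mathbb R}
\def\OO{\mathcal O}
\def\LL{\mathcal L}
\def\RR{\mathcal R}
\def\tr{\operatorname{tr}}
\def\Op{\operatorname{Op}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title[Weyl asymptotics for the scattering phase]{Weyl asymptotics for the scattering phase of planar obstacles with corners or with trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be the scattering phase of the Dirichlet Laplacian outside a piecewise smooth planar obstacle. Galkowski, Marchand, Wang and Zworski stated a conjectural three-term Weyl law for $\sigma$, with remainder $o(1)$, for non-trapping obstacles with corners. They also raised the question whether, under trapping, $\sigma'$ follows the Weyl law at most frequencies. We show that the three-term law is false, even for a strictly star-shaped obstacle bounded by segments and at most one circular arc. We prove it, with remainder $O(\lambda^{-1/2})$, for a class of non-trapping polygons containing all the convex ones. For the second question we prove a sharp lower bound for $\sigma'$ which holds at all large frequencies. To leading order the answer is positive when the trapped set has measure zero, and it is negative in general.
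\end{abstract}

\maketitle

\section{Introduction}
Galkowski, Marchand, Wang and Zworski \cite{GMWZ} have computed numerically the scattering phase $\sigma(\lambda)=\frac1{2\pi i}\log\det S(\lambda)$ of several sound-soft obstacles $\OO\subset\RE^2$. This function replaces the eigenvalue counting function in exterior problems. For a non-trapping obstacle with a piecewise smooth Lipschitz boundary $\Gamma$, they compare it with the conjectural formula suggested by the heat expansion,
\begin{equation}\label{conj}
\sigma(\lambda)=\sigma_W(\lambda)+o(1)\,,\qquad
\sigma_W(\lambda):=-\frac{|\OO|}{4\pi}\,\lambda^2-\frac{|\Gamma|}{4\pi}\,\lambda+c_\OO\,,
\end{equation}
and they note that only its first term had been proved (see \cite[Section 1.1]{GMWZ}). The constant dictated by the heat trace is
$$
c_\OO=\frac1{24}\sum_j\Big(\frac\pi{\theta_j}-\frac{\theta_j}\pi\Big)-\frac1{12\pi}\int_\Gamma k_\Gamma\,ds\,,
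$$
where the $\theta_j$ are the angles at the corners, measured from outside, and the curvature $k_\Gamma$ is positive for a disc. (The arXiv version of \cite{GMWZ} prints the constant with different coefficients; our counterexample excludes every constant.) They further observe that for trapping obstacles $\sigma'$ seems to follow the asymptotic formula at most frequencies, and they suggest that this might be proved.

We settle both questions. Concerning \eqref{conj} we obtain:
\par\noindent$\bullet$ there is a strictly star-shaped obstacle, bounded by segments and at most one circular arc, for which $\sigma$ is not of the form ``polynomial $+\,o(1)$'' (see Theorem \ref{counter});
\par\noindent$\bullet$ for every convex polygon, and more generally for the non-trapping polygons studied by Baskin and Wunsch \cite{BW},
$$
\sigma(\lambda)=\sigma_W(\lambda)+O(\lambda^{-1/2})\,,\qquad \sigma'(\lambda)=\sigma_W'(\lambda)+O(\lambda^{-1/2})
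$$
(see Theorem \ref{poly}).

In the counterexample the arc is centred at a corner, so that it refocuses the diffracted wave there. The obstacle is nevertheless non-trapping, also in the analytic sense: being star-shaped, it satisfies the $O(\lambda^{-1})$ resolvent estimate \cite{CWM}. The proof needs no diffraction coefficient. An alternating sum of four heat traces counts Brownian loops, hence is positive, and we bound it from below at imaginary frequency.

Concerning trapping, let $\tau$ be the Liouville measure of the trapped set, normalized as an area. For every piecewise smooth obstacle we prove (see Theorem \ref{lower})
\begin{equation}\label{intro-lower}
\liminf_{\lambda\to\infty}\frac{\sigma'(\lambda)}\lambda\ge-\frac{|\OO|+\tau}{2\pi}\,.
\end{equation}
We apply this to:
\par\noindent$\bullet$ obstacles with $\tau=0$, for which $\sigma'(\lambda)\sim-\frac{|\OO|}{2\pi}\lambda$ outside a set of density zero (see Subsection \ref{null});
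\par\noindent$\bullet$ a cavity with $\tau>0$, for which $\sigma'(\lambda)\sim-\frac{|\OO|+\tau}{2\pi}\lambda$ outside a set of density zero, so that \eqref{intro-lower} is sharp and the Weyl law for $\sigma'$ fails at most frequencies (see Subsection \ref{mush}).

Much is known for smooth obstacles. The leading term of $\sigma$ was found for star-shaped obstacles in \cite{JK}, three terms for convex ones in \cite{MR}, and a complete expansion for non-trapping ones in \cite{PP}. Trapping is allowed in \cite{Mel} and \cite{Rob}. Our proof for polygons combines Robert's commutator method (see \cite{Rob}, \cite{DG2}) with the resolvent estimate of \cite{BW} and the description of diffracted waves in \cite{Hil}, \cite{FW}. Alternating sums of traces, and the link between their decay at imaginary frequency and the shortest orbit, appear for disjoint smooth obstacles in \cite{HSW}, \cite{FS}; their expression by Brownian loops is used in the Casimir literature, see \cite{Sch}. The result closest to \eqref{intro-lower} is due to Dyatlov and Guillarmou \cite{DG}. On manifolds without boundary, and for $\tau=0$, they prove that distorted plane waves converge microlocally on average in the frequency, and they remark that this should extend to obstacles. The bound \eqref{intro-lower} requires neither averaging nor $\tau=0$.

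We work in the plane throughout. We do not characterize all the obstacles satisfying \eqref{conj}: curved sides without focusing, and polygons outside Definition \ref{adm}, are not covered by our positive result.

\section{Notations and preliminaries}
\subsection{Notations.}{\ }
\par\noindent$\bullet$ An \emph{obstacle} is a bounded open set $\OO\subset\RE^2$ with piecewise smooth Lipschitz boundary $\Gamma$ and connected exterior $\Omega:=\RE^2\setminus\overline\OO$.
\par\noindent$\bullet$ $H$ is the operator $-\Delta$ in $L^2(\Omega)$ with Dirichlet conditions, and $H_0$ is $-\Delta$ in $L^2(\RE^2)$. Functions and kernels on $\Omega$ are extended by zero.
\par\noindent$\bullet$ $R(\lambda)=(H-\lambda^2)^{-1}$ and $R_0(\lambda)=(H_0-\lambda^2)^{-1}$ are continued from $\im\lambda>0$.
\par\noindent$\bullet$ $\langle\cdot,\cdot\rangle$ is the $L^2$ scalar product and $B_R:=\{|x|<R\}$.
\par\noindent$\bullet$ $\widehat f(t):=\int e^{-it\lambda}f(\lambda)\,d\lambda$ and $\check\phi(\lambda):=\frac1{2\pi}\int e^{it\lambda}\phi(t)\,dt$.
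\par\noindent$\bullet$ $\LL$ is the measure $dx\,d\omega/2\pi$ on $\Omega\times\mathbb S^1$.
\par\noindent$\bullet$ $c$ and $C$ denote positive constants which may change from line to line.

\subsection{The scattering phase.}
We refer to \cite{GMWZ} and \cite[Chapter 4]{DZ} for the following facts. The function $\sigma$ is smooth on $(0,\infty)$, $\sigma(0+)=0$, and the Birman--Kre\u\i n formula
\begin{equation}\label{BK}
\tr\big(f(H)-f(H_0)\big)=\int_0^\infty f(\lambda^2)\,\sigma'(\lambda)\,d\lambda
\end{equation}
holds for $f\in\mathscr S(\RE)$. Let $e_0:=e^{i\lambda\omega\cdot x}$. The distorted plane wave $e=e(\lambda,x,\omega)$ solves $(\Delta+\lambda^2)e=0$ in $\Omega$, vanishes on $\Gamma$, and $e-e_0$ is outgoing. One has $f(H)=\int_0^\infty f(\lambda^2)E_\lambda\,d\lambda$, where $E_\lambda=\frac\lambda{\pi i}\big(R(\lambda)-R(\lambda)^*\big)$ has the kernel
\begin{equation}\label{E}
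E_\lambda(x,y)=\frac\lambda{4\pi^2}\int_{\mathbb S^1}e(\lambda,x,\omega)\,\overline{e(\lambda,y,\omega)}\,d\omega\,.
\end{equation}

\subsection{A Phragm\'en--Lindel\"of lemma.}
\begin{lemma}\label{PL}
Let $F$ be holomorphic on $\{\re p\ge1\}$, with $F(p)=O(|p|^N)$ there, and let $a>0$. Suppose that $F(p)=O(e^{-bp})$ on the real axis for every $b<a$. Then $e^{ap}F(p)=O(|p|^N)$ on $\{\re p\ge1\}$.
\end{lemma}
\begin{proof}
The function $p^{-N}e^{bp}F(p)$ is of exponential type, and it is bounded on $[1,\infty)$ and on $\re p=1$. By the Phragm\'en--Lindel\"of principle it is bounded in both quadrants. Hence it is bounded by its supremum on $\re p=1$. Now let $b\uparrow a$.
\end{proof}

\section{Representation formulae for the scattering phase}
\subsection{A commutator formula.}
Let $X$ be a smooth real vector field on $\overline\Omega$, tangent to $\Gamma$, with $X(x)=x$ for large $|x|$. We assume either that $X$ vanishes near $\Gamma$, or that $\OO$ is polygonal and $X(x)=x-p$ near each vertex $p$. Consider the differential expressions
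$$
A:=X\cdot\nabla+\tfrac12\operatorname{div}X\,,\qquad B:=-\Delta+\tfrac12[\Delta,A]\,.
$$
The principal symbol of $B$ is $b(x,\xi)=|\xi|^2-\xi\cdot DX(x)\xi$. Moreover $B$ vanishes on every open set where $DX$ is the identity, so its coefficients have compact support. The next lemma is a form of Robert's formula.

\begin{lemma}\label{comm}
For every $\lambda>0$,
$$
\lambda^2\sigma'(\lambda)=\tr(BE_\lambda):=\frac\lambda{4\pi^2}\int_{\mathbb S^1}\langle e,Be\rangle\,d\omega\,.
$$
\end{lemma}
\begin{proof}
The function $Ae$ vanishes on $\Gamma$ and is locally in $H^1$. Near a vertex this follows from the expansion $e=\sum_nc_nJ_{n\pi/\theta}(\lambda r)\sin(n\pi\varphi/\theta)$, since $A=r\partial_r+1$ there. Let $\chi=\chi_0(\cdot/R)$, where $\chi_0\in C_c^\infty(\RE^2)$ is real and equals $1$ on $B_1$, and $R$ is large. Since $[\Delta,A]e=(\Delta+\lambda^2)Ae$, Green's formula gives
$$
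\langle e,Be\rangle=\lambda^2\langle e,\chi e\rangle+\tfrac12\langle[\Delta,\chi]e,Ae\rangle\,.
$$
The same computation in $\RE^2$, with $X(x)=x$, shows that the right hand side vanishes when $e$ is replaced by $e_0$. Subtracting and integrating against $g(\lambda^2)$, $g\in C_c^\infty(0,\infty)$, one gets
\begin{align*}
\int g(\lambda^2)\tr(BE_\lambda)\,d\lambda={}&\tr\big(\chi\,(Hg(H)-H_0g(H_0))\big)\\
&-\tfrac12\tr\big([\Delta,\chi]A\,(g(H)-g(H_0))\big)\,.
\end{align*}
By finite propagation speed, the kernel of $g(H)-g(H_0)$ and its derivatives decay rapidly along the diagonal. Thus the last term tends to zero as $R\to\infty$, and \eqref{BK} gives the claim.
\end{proof}

\subsection{Alternating sums of heat traces.}\label{loops}
Let $F,A_1,A_2\subset\RE^2$ be closed, with $A_1$ compact and $\ell:=\operatorname{dist}(A_1,A_2)>0$. Denote by $p_{00},p_{10},p_{01},p_{11}$ the Dirichlet heat kernels of the complements of $F$, $F\cup A_1$, $F\cup A_2$, $F\cup A_1\cup A_2$, and set
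$$
\Theta(t):=\int_{\RE^2}(p_{11}-p_{10}-p_{01}+p_{00})(t,x,x)\,dx\,.
$$
Let $\gamma$ be the Brownian bridge from $0$ to $0$ of duration $t$, for the generator $\Delta$. By the Feynman--Kac formula and inclusion--exclusion,
\begin{equation}\label{FK}
\Theta(t)=\frac1{4\pi t}\int_{\RE^2}\mathbb P\big(x+\gamma\text{ avoids $F$ and meets both $A_1$ and $A_2$}\big)\,dx\,.
\end{equation}

\begin{lemma}\label{up}
For every $\epsilon\in(0,1)$ one has $0\le\Theta(t)\le C_\epsilon\, e^{-(1-\epsilon)\ell^2/t}$, $t>0$.
\end{lemma}
\begin{proof}
Let $d$ be the diameter of $\gamma$. The event in \eqref{FK} requires $d\ge\ell$ and $\operatorname{dist}(x,A_1)\le d$. Hence $\Theta(t)\le Ct^{-1}\mathbb E\big[(1+d)^21_{d\ge\ell}\big]$, which is bounded for $t\ge1$. A closed path of diameter at least $\ell$ has length at least $2\ell$, so its action $\frac14\int_0^t|\dot\gamma|^2$ is at least $\ell^2/t$. By Schilder's large deviation theorem for the bridge, $\limsup_{t\downarrow0}t\log\mathbb P(d\ge\ell)\le-\ell^2$. All the moments of $d$ are bounded for $t\le1$, and H\"older's inequality ends the proof.
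\end{proof}

\begin{lemma}\label{low}
Let $\kappa>0$ and let $D_j\subset A_j$ be bounded Borel sets. Let $G$ be the Dirichlet Green function of $-\Delta+\kappa^2(1+1_{D_1}+1_{D_2})$ in $\RE^2\setminus F$. Then
$$
\Xi(\kappa):=\int_0^\infty e^{-\kappa^2t}\,\Theta(t)\,\frac{dt}t\ \ge\ \kappa^4\int_{D_1}\int_{D_2}G(y,z)^2\,dz\,dy\,.
$$
\end{lemma}
\begin{proof}
Set $T_j:=\kappa^2\int_0^t1_{D_j}(x+\gamma(s))\,ds$. The indicator of the event that $x+\gamma$ meets $A_j$ is at least $T_je^{-T_j}$. Insert this in \eqref{FK}, and let $k_s$ be the heat kernel of the operator in the statement. Writing $T_1T_2$ as a double time integral and using the Markov property, one gets
$$
e^{-\kappa^2t}\,\Theta(t)\ge\kappa^4\,t\int_0^t\int_{D_1}\int_{D_2}k_s(y,z)\,k_{t-s}(z,y)\,dz\,dy\,ds\,.
$$
Integrate with respect to $dt/t$ and use $G=\int_0^\infty k_s\,ds$.
\end{proof}

\section{Weyl asymptotics for obstacles with corners}
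\subsection{A star-shaped counterexample.}
We use Subsection \ref{loops} with the following closed sets:
\par\noindent$\bullet$ $F$ is the pentagon $\{|x_1|\le2,\ -8\le x_2\le-|x_1|\}$;
\par\noindent$\bullet$ $A_1$ is the triangle with vertices $(0,0)$, $(-1,-1)$, $(-\frac23,-\frac13)$;
\par\noindent$\bullet$ $A_2$ is the region bounded by the arc $\{r=1,\ -\frac\pi4\le\varphi\le-\frac\pi6\}$ and by the two segments joining its ends to $(\frac32,-\frac32)$.

Here $(r,\varphi)$ are polar coordinates. Let $\OO_{00},\OO_{10},\OO_{01},\OO_{11}$ be the interiors of $F$, $F\cup A_1$, $F\cup A_2$, $F\cup A_1\cup A_2$, and let $\sigma_{ij}$ be their scattering phases. Each $\OO_{ij}$ has the form $\{|x_1|<2,\ -8<x_2<f(x_1)\}$ with $|f|\le2$ and $|f'|\le2$. Since $f+7-x_1f'\ge1$, it is strictly star-shaped with respect to $(0,-7)$.

If $y\in A_1$ and $z\in A_2$, then $|y_2|\le-y_1$ and $|z_2|\le z_1$, so $y\cdot z\le0$. Therefore $|y-z|\ge|z|\ge1$, and $\ell=1$. This distance is attained between the origin and every point of the arc.

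\begin{lemma}\label{focus}
For these sets, $\Xi(\kappa)\ge c\,e^{-2\kappa}$ for all large $\kappa$.
\end{lemma}
\begin{proof}
Fix $I'=[\varphi_0,\varphi_0+\pi/\nu]\subset(-\frac\pi4,-\frac\pi6)$ and a closed interval $I$, of positive length, in the interior of $I'$. Let $D_1$ be the disc with centre $(-3,-2)/\kappa$ and radius $1/(4\kappa)$, and let
$$
D_2:=\{1<r<1+1/\kappa,\ \varphi\in I\}\,.
$$
For large $\kappa$ one has $D_j\subset A_j$, $|D_1|\ge c\kappa^{-2}$ and $|D_2|\ge c\kappa^{-1}$.

Fix $y\in D_1$. The function $G$ of Lemma \ref{low} dominates the Green function of $-\Delta+2\kappa^2$ in the sector $\{x_2>-|x_1|\}$. The latter is positive and depends only on $(\kappa y,\kappa z)$. Hence $G(y,\cdot)\ge c$ on $\{r=5/\kappa,\ \varphi\in I'\}$.

In $\Sigma:=\{5/\kappa<r<1,\ \varphi\in I'\}$, which misses $D_1$ and $D_2$, the equation $(-\Delta+\kappa^2)u=0$ is solved by $G(y,\cdot)$ and by
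$$
v:=\Big(K_\nu(\kappa r)-\frac{K_\nu(\kappa)}{I_\nu(\kappa)}\,I_\nu(\kappa r)\Big)\sin\big(\nu(\varphi-\varphi_0)\big)\,,
$$
where $I_\nu$, $K_\nu$ are the modified Bessel functions. One has $v\le K_\nu(5)$ for $r=5/\kappa$, and $v=0$ on the rest of $\partial\Sigma$. By the maximum principle, $G(y,\cdot)\ge c\,v$ in $\Sigma$. At $r=1-1/\kappa$ the radial factor of $v$ is asymptotic to $(2\pi/\kappa)^{1/2}e^{-\kappa}\sinh1$. Harnack's inequality on discs of radius $O(1/\kappa)$ has a constant independent of $\kappa$, and it gives
$$
G(y,z)\ge c\,\kappa^{-1/2}e^{-\kappa}\,,\qquad y\in D_1\,,\ z\in D_2\,.
$$
By Lemma \ref{low}, $\Xi(\kappa)\ge c\,\kappa^4\cdot\kappa^{-2}\cdot\kappa^{-1}\cdot\kappa^{-1}e^{-2\kappa}$.
\end{proof}

\begin{theorem}\label{counter}
For at least one of the four strictly star-shaped obstacles $\OO_{ij}$ there is no polynomial $P$ such that $\sigma_{ij}(\lambda)=P(\lambda)+o(1)$ as $\lambda\to\infty$. In particular \eqref{conj} fails for it.
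\end{theorem}
\begin{proof}
Suppose the contrary. Then $\eta:=\sigma_{11}-\sigma_{10}-\sigma_{01}+\sigma_{00}$ satisfies $\eta(\lambda)=\sum_ja_j\lambda^j+o(1)$, with a finite sum. By \eqref{BK},
\begin{equation}\label{Th}
\Theta(t)=2t\int_0^\infty\lambda\,e^{-t\lambda^2}\eta(\lambda)\,d\lambda\,.
\end{equation}
As $t\downarrow0$, the term $a_j\lambda^j$ contributes a positive multiple of $a_jt^{-j/2}$, and the remainder contributes $o(1)$. By Lemma \ref{up} all the $a_j$ vanish. So the odd extension of $\eta$ is continuous on $\RE$ and tends to zero at infinity.

Define
$$
\Phi(\kappa):=\int_\RE\frac{\eta(\lambda)}{(\lambda-i\kappa)^2}\,d\lambda\,,\qquad\re\kappa>0\,.
$$
This function is holomorphic and bounded on $\re\kappa\ge1$, and $\Phi(1+is)\to0$ as $s\to\pm\infty$. For real $\kappa$, by \eqref{Th} and the oddness of $\eta$,
$$
\Phi(\kappa)=2i\kappa\int_\RE\frac{\lambda\,\eta(\lambda)}{(\lambda^2+\kappa^2)^2}\,d\lambda=2i\kappa\int_0^\infty e^{-\kappa^2t}\Theta(t)\,dt=-i\,\Xi'(\kappa)\,.
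$$
Lemma \ref{up}, with $\ell=1$, gives $\Phi(\kappa)=O(e^{-b\kappa})$ on the real axis for every $b<2$. By Lemma \ref{PL}, $e^{2\kappa}\Phi(\kappa)$ is bounded on $\re\kappa\ge1$. It is therefore the Poisson integral of its values on $\re\kappa=1$. These tend to zero at infinity, so $e^{2\kappa}\Phi(\kappa)\to0$ as $\kappa\to+\infty$. Since $\Xi(+\infty)=0$, integration gives $\Xi(\kappa)=o(e^{-2\kappa})$. This contradicts Lemma \ref{focus}.
\end{proof}

\subsection{Polygons.}
Let $\OO$ be polygonal, not necessarily connected. Glue two copies of $\overline\Omega$ along $\Gamma$. This gives a flat surface $Y$ with cone points of angles $2\theta_j$, and an isometric involution $\iota$ exchanging the two copies. A \emph{diffractive geodesic} is a geodesic of $Y$ which may leave a cone point in any direction. A passage through a cone point is \emph{geometric} if the entering and the leaving rays are joined by an arc of length $\pi$ in the link. A geodesic is geometric if all its passages are.

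\begin{definition}\label{adm}
$\OO$ is \emph{admissible} if no three vertices lie on a line and
\par\noindent1. the time spent by a geometric geodesic in any given compact set is uniformly bounded;
\par\noindent2. no geometric geodesic contains three cone points, counted with repetitions.
\end{definition}

\begin{remark}
Convex polygons are admissible. Indeed, a ray leaving the polygon never returns, so the only geodesic segments joining two cone points are the sides. Two of these meet at the angle $0$ or $\theta_j\in(\pi,2\pi)$ in a link of length $2\theta_j$, and such a passage is not geometric.
\end{remark}

We use the following known results.

\smallskip\noindent(A) (\cite[Theorem 1 and Corollary 3]{BW}) Let $\OO$ be admissible and $\chi\in C_c^\infty(\RE^2)$. There are $\delta,T_0>0$ such that $\chi R(\lambda)\chi$ is holomorphic in $\{\re\lambda>1/\delta,\ \im\lambda>-\delta\log\re\lambda\}$, with norm at most $C|\lambda|^{-1}e^{T_0|\im\lambda|}$.

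\smallskip\noindent(B) (\cite{CT}, \cite{MW}) Let $U(t,x,y)$ be the kernel of $\cos(t\sqrt{-\Delta_Y})$, with $x$ and $y$ away from the cone points. At each point of its wave front set the time frequency is non-zero, and the covectors at $y$ and at $x$ are joined by a diffractive geodesic of length $|t|$.

\smallskip\noindent(C) (\cite{Hil}, \cite{FW}) Suppose that, at such a point with $t>0$, every joining geodesic passes through a cone point and has no geometric passage. Then, microlocally there, $U$ is a finite sum, over these geodesics, of distributions
\begin{equation}\label{FIO}
\int_\RE e^{i\mu(r_1(y)+L+r_2(x)-t)}a(t,x,y,\mu)\,d\mu\,.
\end{equation}
Here $r_1$ and $r_2$ are the distances, along geodesics near the given one, to its first and last cone points, and $L$ is the length between these. The symbol $a$ has order $(1-n)/2$, where $n\ge1$ is the number of passages.

\smallskip\noindent(D) (\cite{vdBS}) The Dirichlet heat trace of a bounded connected polygonal domain $D$ with interior angles $\theta_j$ is, as $t\downarrow0$,
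$$
\frac{|D|}{4\pi t}-\frac{|\partial D|}{8\sqrt{\pi t}}+\frac1{24}\sum_j\Big(\frac\pi{\theta_j}-\frac{\theta_j}\pi\Big)+O(e^{-c/t})\,.
$$

\smallskip
Choose a smooth $\iota$-invariant vector field on $Y$ which is $r\partial_r$ near each cone point and equals $x$ far out in both copies of $\Omega$. Its restriction $X$ to $\overline\Omega$ is tangent to $\Gamma$, so Lemma \ref{comm} applies. The operator $B$ extends to an $\iota$-invariant operator on $Y$, with smooth coefficients compactly supported away from the cone points. We denote by $q$ the even extension to $\RE$ of $\lambda^2\sigma'(\lambda)=\tr(BE_\lambda)$.

\begin{lemma}\label{long}
Let $\OO$ be admissible. Then $q$ is polynomially bounded. If $T$ is large and $\phi\in C_c^\infty(\RE)$ is even and equals $1$ on $[-T,T]$, then $q-q*\check\phi=O(1)$ as $\lambda\to\infty$.
\end{lemma}
\begin{proof}
By (A), $\chi E_\lambda\chi=\frac\lambda{\pi i}\chi(R(\lambda)-R(\bar\lambda)^*)\chi$ is holomorphic and polynomially bounded in $\{\re\lambda>1/\delta,\ |\im\lambda|<\delta\log\re\lambda\}$. The kernel of $E_\lambda$ solves the Helmholtz equation, with Dirichlet conditions, in both variables. By elliptic estimates away from the vertices, $q$ is holomorphic in the same region and $q=O(|\lambda|^N)$ there, for some $N$.

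Set
$$
k(z):=\frac1{2\pi iz}\int_0^\infty\phi'(t)e^{itz}\,dt\,.
$$
For $\im z>0$ this equals $\frac1{2\pi}\int_0^\infty(1-\phi)e^{itz}dt$, so
$$
(q-q*\check\phi)(\lambda)=\int_\RE\big(k(\lambda-\mu+i0)+k(\mu-\lambda+i0)\big)q(\mu)\,d\mu\,.
$$
For $\im z\ge0$ and every $m\ge1$ one has $|k(z)|\le C_m|z|^{-m}e^{-T\im z}$. Replace the part $[\lambda/2,2\lambda]$ of the contour by three sides of a rectangle of height $\frac\delta2\log\lambda$, below the axis for the first term and above it for the second. The horizontal sides contribute $O(\lambda^{N-\delta T/2})$, and the rest contributes $O(\lambda^{-\infty})$.
\end{proof}

\begin{lemma}\label{finite}
Let $\OO$ be admissible and $\psi\in C_c^\infty(\RE\setminus\{0\})$. Then $q*\check\psi=O(|\lambda|^{3/2})$ as $|\lambda|\to\infty$.
\end{lemma}
\begin{proof}
Since $q$ is even, we may assume $\operatorname{supp}\psi\subset(0,\infty)$. By the method of images,
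$$
\widehat q(t)=2\tr\big(B\cos(t\sqrt H)\big)=\int_Y\big((B_xU)(t,y,y)-(B_xU)(t,\iota y,y)\big)\,dy\,.
$$
Let $j$ be the identity or $\iota$. By (B) and the calculus of wave front sets, the restriction to $x=jy$ is well defined. Moreover, only the points where the covector at $x$ is the image under $j$ of the covector at $y$ contribute to the singularities of the integral.

A geodesic joining two such covectors is closed, or becomes closed when it is followed by its image under $\iota$. By condition 1 in Definition \ref{adm} it passes through a cone point. None of its passages is geometric: otherwise its part between the preceding and the following cone points would violate condition 2. Thus (C) applies.

By a finite microlocal partition of unity, $q*\check\psi$ is, up to $O(|\lambda|^{-\infty})$, a finite sum of integrals
$$
\int e^{i\lambda(r_1(y)+L+r_2(jy))}\,\widetilde a(y,\lambda)\,dy\,.
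$$
Here $\widetilde a$ is a symbol of order at most $2$, since $B$ has order $2$ and $n\ge1$ in \eqref{FIO}. Its support lies in a small neighbourhood of a point $y_0$ of the geodesic. In a flat chart at $y_0$, the functions $r_1(y)$ and $r_2(jy)$ are the distances from two points of the line carrying the geodesic. At $y_0$ the second derivative of their sum across this line is $1/r_1+1/r_2>0$. Van der Corput's lemma in that direction gives the bound $O(|\lambda|^{2-1/2})$.
\end{proof}

\begin{lemma}\label{short}
Let $\OO$ be admissible and let $\rho$ be the odd extension to $\RE$ of $\sigma-\sigma_W$. Then $\widehat\rho$ vanishes near $0$.
\end{lemma}
\begin{proof}
By Lemma \ref{long}, $\rho$ is polynomially bounded. Let $Q\supset\overline\OO$ be an open square. Apply (D) to $Q\setminus\overline\OO$ and to $Q$, and apply Lemma \ref{up} with $F=\emptyset$, $A_1=\overline\OO$, $A_2=\RE^2\setminus Q$. One gets
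$$
\tr(e^{-tH}-e^{-tH_0})=-\frac{|\OO|}{4\pi t}-\frac{|\Gamma|}{8\sqrt{\pi t}}+c_\OO+O(e^{-c/t})\,.
$$
By \eqref{BK}, this says that the even distribution $\rho'$, paired with $e^{-t\lambda^2}$, is $O(e^{-c/t})$.

Let $w$ be the push-forward of $\widehat{\rho'}$ under $s\mapsto s^2$. Its Laplace transform is the pairing of $\widehat{\rho'}$ with $e^{-ps^2}$. This is polynomially bounded for $\re p\ge1$ and, by Plancherel's formula with $p=1/(4t)$, it decays exponentially on the real axis. By Lemma \ref{PL} and the Paley--Wiener theorem, $w$ vanishes near $0$. Then so does $\widehat{\rho'}=is\widehat\rho$, because it is even. So $\widehat\rho$ is a multiple of the Dirac measure near $0$, and this multiple is zero because $\widehat\rho$ is odd.
\end{proof}

\begin{theorem}\label{poly}
Let $\OO$ be an admissible polygonal obstacle, for instance a convex polygon. Then, as $\lambda\to\infty$,
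\begin{align*}
\sigma(\lambda)&=-\frac{|\OO|}{4\pi}\lambda^2-\frac{|\Gamma|}{4\pi}\lambda+\frac1{24}\sum_j\Big(\frac\pi{\theta_j}-\frac{\theta_j}\pi\Big)+O(\lambda^{-1/2})\,,\\
\sigma'(\lambda)&=-\frac{|\OO|}{2\pi}\lambda-\frac{|\Gamma|}{4\pi}+O(\lambda^{-1/2})\,.
\end{align*}
\end{theorem}
\begin{proof}
By Lemma \ref{short} there is $\phi_0\in C_c^\infty(\RE)$, equal to $1$ near $0$, whose support is disjoint from that of $\widehat\rho$. Then $\rho*\check\phi_0=0$ and $(\lambda^2\rho')*\check\phi_0=0$. Lemma \ref{long}, and Lemma \ref{finite} with $\psi=\phi-\phi_0$, give $q-q*\check\phi_0=O(\lambda^{3/2})$. Now
$$
\lambda^2\rho'=q+\frac{|\OO|}{2\pi}|\lambda|^3+\frac{|\Gamma|}{4\pi}\lambda^2\,,
$$
and convolution with $\check\phi_0$ changes the last two terms by $O(\lambda^{-\infty})$. Hence $\rho'(\lambda)=O(\lambda^{-1/2})$. Finally, $\check\phi_0$ is a Schwartz function with integral $1$, so
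$$
\rho(\lambda)=\int_\RE\big(\rho(\lambda)-\rho(\lambda-\mu)\big)\check\phi_0(\mu)\,d\mu=O(\lambda^{-1/2})\,.\qedhere
$$
\end{proof}

\section{Weyl asymptotics for trapping obstacles}
Now $\OO$ is an arbitrary obstacle. For $\LL$-almost every initial condition the billiard trajectory is defined for all times and has only transversal reflections at smooth points, finitely many in bounded time. The resulting flow preserves $\LL$ (see, e.g., \cite{ZZ}). Let $K$ be the set of initial conditions of the bounded trajectories. It lies over the convex hull of $\overline\OO$, and we set $\tau:=\LL(K)$.

Let $\RR\subset\Omega\times\mathbb S^1$ be the open set of points whose backward trajectory goes to infinity after finitely many such reflections. By Poincar\'e's recurrence theorem, almost every trajectory which is bounded in the past is bounded. So $\RR$ is the complement of $K$, up to a null set.

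Fix $R$ with $\overline\OO\subset B_{R-2}$ and set
$$
M(\lambda):=\frac1{2\pi}\int_{\mathbb S^1}\|e(\lambda,\cdot,\omega)\|^2_{L^2(B_R)}\,d\omega\,.
$$
We assume no bound on $M$. As in Burq's proof of the non-trapping estimate \cite{Burq}, we normalize and pass to a defect measure.

\begin{lemma}\label{dwell}
As $\lambda\to\infty$,
\begin{gather}
\frac{2\pi\sigma'(\lambda)}\lambda=M(\lambda)-|B_R|+o\big(1+M(\lambda)\big)\,,\label{friedel}\\
\liminf M(\lambda)\ge|B_R|-|\OO|-\tau\,.\label{Mlow}
\end{gather}
\end{lemma}
\begin{proof}
It suffices to show that every sequence $\lambda\to\infty$ has a subsequence along which both claims hold. Set $h:=1/\lambda$ and $N:=1+M$. We may assume $1/N\to\alpha\in[0,1]$.

Let $\chi\in C_c^\infty(B_{R-1})$ be equal to $1$ on $B_{R-2}$. Since $e-e_0$ is outgoing,
\begin{equation}\label{out}
(1-\chi)(e-e_0)=R_0(\lambda)[\Delta,\chi](e-e_0)\,.
\end{equation}
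The cut-off free resolvent is $O(h)$. So, by Caccioppoli's inequality, $N^{-1/2}e$ and $N^{-1/2}h\nabla e$ are bounded in $L^2(B_{R'}\times\mathbb S^1)$ for every $R'$. Along a subsequence there is a Radon measure $m\ge0$ on $T^*\RE^2$ such that
$$
\frac1{2\pi N}\int_{\mathbb S^1}\langle e,\Op_h(a)e\rangle\,d\omega\longrightarrow\int a\,dm\,,\qquad a\in C_c^\infty(T^*\RE^2)\,,
$$
where $\Op_h$ is a properly supported semiclassical quantization. By the gradient bound this extends to $a\in C_c(\RE^2)$. By interior regularity it extends to semiclassical differential operators with coefficients in $C_c^\infty(\Omega)$.

Over $\Omega$ the measure $m$ is carried by $\{|\xi|=1\}$. It is invariant along straight rays and under transversal reflections at smooth points (see \cite{GL}, \cite{Burq}). These local properties come from estimates which are uniform in the solution, so they persist after integration in $\omega$.

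Let $a$ be supported in $\{|x|>R-1,\ x\cdot\xi<0\}$. The kernel of $R_0(\lambda)$ has phase $|x-y|$, and $x\cdot\nabla_x|x-y|>0$ when $|y|<|x|$. By \eqref{out} and non-stationary phase,
$$
\|\Op_h(a)(e-e_0)\|=O(h^\infty)\,\|e-e_0\|_{L^2(B_R)}\,.
$$
Hence $m=\alpha\LL$ on this incoming set and, by invariance, on the whole of $\RR$.

Over $\{|x|>R-1\}$ the set $\RR$ has full $\LL$-measure and contains all the points with $x\cdot\xi\le0$. There, $m-\alpha\LL$ is thus a non-negative measure carried by $\{x\cdot\xi>0\}$. Let $\psi\in C_c^\infty(\RE^2)$ be radial, non-increasing and constant near $\overline{B_{R-1}}$. Green's formula gives $\im\int\bar e\,\nabla e\cdot\nabla\psi\,dx=0$, so $\int\xi\cdot\nabla\psi\,d(m-\alpha\LL)=0$. Since $\psi$ is arbitrary,
$$
m=\alpha\LL\quad\text{over }\{|x|>R-1\}\,.
$$
In particular $m$ gives no mass to $\{|x|=R\}$, and
$$
1-\alpha=\lim\frac MN=m(\{|x|<R\})\ge\alpha\,\LL(\RR\cap\{|x|<R\})=\alpha\,(|B_R|-|\OO|-\tau)\,.
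$$
This proves \eqref{Mlow} if $\alpha>0$. If $\alpha=0$, then $M\to\infty$ and \eqref{Mlow} is trivial.

Now apply Lemma \ref{comm} with a field $X$ vanishing near $\overline{B_R}$. There $h^2Be=e$, so
$$
\frac1N\Big(\frac{2\pi\sigma'(\lambda)}\lambda-M\Big)\longrightarrow\alpha\int_{|x|>R}b\,d\LL=\alpha\int_{|x|>R}\big(1-\tfrac12\operatorname{div}X\big)\,dx=-\alpha\,|B_R|\,.
$$
This is \eqref{friedel}.
\end{proof}

\begin{theorem}\label{lower}
For every obstacle,
$$
\liminf_{\lambda\to\infty}\frac{\sigma'(\lambda)}\lambda\ge-\frac{|\OO|+\tau}{2\pi}\,.
$$
\end{theorem}
\begin{proof}
By \eqref{friedel}, $2\pi\sigma'(\lambda)/\lambda=(1+o(1))M(\lambda)-|B_R|+o(1)$. Now use \eqref{Mlow}.
\end{proof}

\begin{remark}\label{mean}
Set $\beta(\lambda):=\sigma'(\lambda)+\frac{|\OO|+\tau}{2\pi}\lambda$. By Theorem \ref{lower}, the negative part of $\beta$ is $o(\lambda)$. The Feynman--Kac formula gives $\tr(e^{-tH}-e^{-tH_0})\sim-|\OO|/(4\pi t)$. By \eqref{BK} and Karamata's theorem one recovers the known leading term $\sigma(\lambda)\sim-\frac{|\OO|}{4\pi}\lambda^2$, that is,
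\begin{equation}\label{total}
\int_1^\Lambda\beta(\lambda)\,d\lambda=\frac\tau{4\pi}\Lambda^2+o(\Lambda^2)\,.
\end{equation}
\end{remark}

\subsection{Applications}
\subsubsection{Trapped sets of measure zero.}\label{null}
\begin{corollary}
If $\tau=0$, then
$$
\int_1^\Lambda\Big|\sigma'(\lambda)+\frac{|\OO|}{2\pi}\lambda\Big|\,d\lambda=o(\Lambda^2)\,.
$$
In particular $\sigma'(\lambda)\sim-\frac{|\OO|}{2\pi}\lambda$ as $\lambda\to\infty$ outside a set of density zero.
\end{corollary}
\begin{proof}
Write $|\beta|=\beta+2\beta_-$ and use Remark \ref{mean}. The last claim follows by Chebyshev's inequality and a diagonal argument.
\end{proof}

\subsubsection{A mushroom cavity.}\label{mush}
This example is an open version of Bunimovich's mushroom \cite{Bun}, and the quasimodes are those used for the closed billiard in \cite{Gom}. Let
$$
D:=\{|x|<1,\ x_2<0\}\,,\qquad V:=\{x_2>0,\ |x_1|<\tfrac12+x_2\}\,,
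$$
$$
\OO:=\big((-2,2)\times(-2,1)\big)\setminus\overline{D\cup V}\,.
$$
For $b\in(0,1)$ set $\tau_b:=\LL(\{x\in D,\ |x\wedge\omega|>b\})$.

Inside $D$ the quantity $|x\wedge\omega|$ is conserved. If it exceeds $\frac12$, the trajectory never reaches the opening $\{|x_1|<\frac12,\ x_2=0\}$. If it is less than $\frac12$ and the rotation number of the unfolded trajectory in the disc is irrational, the trajectory does reach the opening. It then escapes, because reflections on the walls of $V$ increase $\omega_2$. Trajectories which never enter $D$ escape as well. Hence $\tau=\tau_{1/2}>0$.

\begin{theorem}
For this obstacle, $\sigma'(\lambda)\sim-\frac{|\OO|+\tau}{2\pi}\lambda$ as $\lambda\to\infty$ outside a set of density zero.
\end{theorem}
\begin{proof}
The Dirichlet Laplacian in $D$ has the orthonormal eigenfunctions $v=c_{n,\mu}J_n(\mu r)\sin(n\varphi)$, where $n\ge1$ and $J_n(\mu)=0$. Let $Z$ be the union of the intervals $I_\mu:=[\mu-\mu^{-3},\mu+\mu^{-3}]$. By Weyl's law, $Z$ has finite measure.

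Fix $\frac12<b'<b<1$. The number of positive zeros of $J_n$ below $\mu\ge n$ is $\frac1\pi\int_{n/\mu}^1(\mu^2-n^2/r^2)^{1/2}dr+O(1)$. Summing over $n$, one finds that the number of eigenfunctions with $\mu\le\Lambda-1$ and $n>b\mu$ is $\frac{\tau_b}{4\pi}\Lambda^2+o(\Lambda^2)$.

For these eigenfunctions the region $r\le b'$ is classically forbidden, so $v=O(e^{-c\mu})$ in $H^1(D\cap B_{b'})$. Multiply $v$ by a smooth radial function which vanishes near $\{r\le\frac12\}$ and equals $1$ for $r\ge b'$. The result $\widetilde v$ belongs to the domain of $H$, and
$$
\|v-\widetilde v\|+\|(H-\mu^2)\widetilde v\|=O(e^{-c\mu})\,.
$$
By the spectral theorem, $\|1_{I_\mu}(\sqrt H)v\|\to1$ as $\mu\to\infty$.

Put $Z_\Lambda:=Z\cap[1,\Lambda]$. The functions $v$ are orthonormal and supported in $B_R$, so \eqref{E} gives
$$
\int_{Z_\Lambda}\frac{\lambda M(\lambda)}{2\pi}\,d\lambda=\tr\big(1_{B_R}1_{Z_\Lambda}(\sqrt H)1_{B_R}\big)\ge\frac{\tau_b}{4\pi}\Lambda^2-o(\Lambda^2)\,.
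$$
Use \eqref{friedel} and $\int_{Z_\Lambda}\lambda\,d\lambda=O(\Lambda)$, and let $b\downarrow\frac12$. This yields $\int_{Z_\Lambda}\beta\ge\frac\tau{4\pi}\Lambda^2-o(\Lambda^2)$. By \eqref{total}, $\int_{[1,\Lambda]\setminus Z}\beta\le o(\Lambda^2)$. Since $\beta_-=o(\lambda)$, it follows that $\int_{[1,\Lambda]\setminus Z}|\beta|=o(\Lambda^2)$, and we conclude as in Subsection \ref{null}.
\end{proof}

\end{document}
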